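\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Select}{\textnormal{\texttt{SelectRoots}}}
\newcommand{\Grow}{\textnormal{\texttt{GrowBranching}}}

\title{Bounded-Diameter Forests with One Extra Color\\ via Multi-Step Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has arboricity at most $k$ if its edges can be partitioned into $k$
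forests. The trees in such a partition may have to be arbitrarily long. Merker
and Postle [2019] conjectured that one more forest removes this defect: $k+1$
forests should suffice even if their diameter must be bounded by a function of
$k$ alone. They proved this for $k\le 3$, which gives $\lceil 4k/3\rceil$ forests
in general.

We prove the conjecture for every $k$, also for multigraphs, with diameter at most
$6(k+2)^2$. The decomposition can be found in polynomial time. The proof resembles
the truncate-and-recolor scheme behind multi-step Vizing chains.
Its main ingredient is a subroutine that removes one shallow forest and leaves
enough slack on every long path for all the remaining colors. In the LOCAL model,
we also compute $k+1$ forests, or $k+2$ forests of diameter $O(k^2)$, in
$\mathrm{poly}(k,\log n)$ rounds.
\end{abstract}

\tableofcontents

\part{Extended Abstract}

\section{Introduction}

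Let $G=(V,E)$ be a finite graph on $n$ vertices, with no loops but possibly with
parallel edges. Its \emph{arboricity} is the least number of forests that
partition $E$. By the theorem of Nash-Williams~\cite{NW64}, the arboricity is at
most $k$ if and only if every nonempty $X\subseteq V$ spans at most $k(|X|-1)$
edges. The \emph{diameter} of a forest is the largest number of edges on a path
in it.

The theorem of Nash-Williams gives no control over the diameter. One can get
diameter $2$ by splitting every forest into two star forests, but this doubles the
number of forests, and for star forests the doubling is
unavoidable~\cite{AMR92}. Merker and Postle~\cite{MP19} conjectured that the
following question has a positive answer.

\begin{framed}
\noindent Is there a function $d$ such that every graph of arboricity at most $k$
can be partitioned into $k+1$ forests of diameter at most $d(k)$?
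\end{framed}

They proved the conjecture for $k\le 3$. Applying this to three forests at a time
gives $\lceil 4k/3\rceil$ forests of bounded diameter. To our knowledge, that has
remained the best bound when the diameter may depend on neither $n$ nor the
maximum degree $\Delta$. We prove the conjecture, with a tradeoff between the
number of extra forests and the diameter.

\begin{theorem}\label{thm:main}
Let $k,c\ge1$ be integers. Every graph of arboricity at most $k$ can be
partitioned, in polynomial time, into $k+c$ forests of diameter at most
$6(\lfloor k/c\rfloor+2)^2$. In particular, it can be partitioned into $k+1$
forests of diameter at most $6(k+2)^2$.
\end{theorem}

The extra forest is necessary, and the diameter has to grow with $k$. To see this,
take a path with $d+1$ edges and replace each edge by $k$ parallel copies. The
result has arboricity $k$, and a forest of diameter at most $d$ contains at most
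$d$ of its edges. A partition into $k+c$ such forests therefore needs
$(k+c)d\ge k(d+1)$, that is, $cd\ge k$. We do not know whether the quadratic bound
in Theorem~\ref{thm:main} can be made linear.

The proof does not need the arboricity to be smaller than the number of forests.
It needs spare room only in an orientation of the graph (see
Theorem~\ref{thm:general}). For simple graphs this gives a stronger form of the
conjecture.

\begin{corollary}\label{cor:simple}
Let $G$ be a simple graph in which every $X\subseteq V$ spans at most $k|X|$
edges. Then $G$ can be partitioned into $k+1$ forests of diameter at most
$6(k+2)^2$.
\end{corollary}

Each step of our construction inspects only a small neighborhood, so it can be
run in the distributed LOCAL model. Part~(b) of the next theorem comes from this.
Part~(a) is a separate short argument that supplies the initial orientation.

\begin{theorem}\label{thm:local}
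Suppose that all vertices know $n$ and an integer $k\ge 1$ that bounds the
arboricity. There are randomized LOCAL algorithms that, with high probability,
partition $E$ into
\begin{enumerate}[(a)]
\item $k+1$ forests, in $O(k\log^2 n)$ rounds;
\item $k+2$ forests of diameter at most $6(k+3)^2$, in $O(k^3\log^2 n)$ rounds.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

Barenboim and Elkin~\cite{BE10} gave a distributed decomposition into
$(2+\epsilon)k$ forests, and asked whether substantially fewer than $2k$ can be
achieved efficiently~\cite{BE13}. Ghaffari and Su~\cite{GS17} reached
$(1+\epsilon)k$ forests when $k$ is large compared with $\log n$. The closest
result to Theorem~\ref{thm:local} that we know is due to Harris, Su and
Vu~\cite{HSV21}. They use as few as $k+3$ forests, in a number of rounds that is
polynomial in $\Delta$ and $\log n$. They also shorten the trees of a
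decomposition by cutting them at random depths. With $(1+\epsilon)k$ forests this
gives diameter $O(\epsilon^{-1}\log n)$, or $O(1/\epsilon)$ if $k$ is large
compared with $\log n$ or $\log\Delta$. Theorem~\ref{thm:main} gives diameter
$O(1/\epsilon^2)$ for $0<\epsilon\le1$ whenever $\epsilon k\ge1$.

A different refinement of the theorem of Nash-Williams is the Strong Nine Dragon
Tree Theorem~\cite{MM24}. Under a density assumption, it bounds the components of
one of the forests, and it leaves the others unrestricted.

In edge coloring, truncating long alternating paths goes back to Duan, He and
Zhang~\cite{DHZ19} and Su and Vu~\cite{SV19}. Multi-step Vizing chains for
$\Delta+1$ colors were developed in~\cite{Ber22,Chr23,BCSZ25}; see~\cite{SK26} for
a recent account. In outline, our proof resembles the work of Bhattacharya,
Costa, Solomon and Zhang~\cite{BCSZ25}, although we use none of their lemmas. We
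borrow two classical arguments, both reproved below: the construction of
quasi-kernels by Chv\'atal and Lov\'asz~\cite{CL74}, and Lov\'asz's
proof~\cite{Lov76} of Edmonds' branching theorem~\cite{Edm73}. Without a bound on
the diameter, our Theorem~\ref{thm:general} follows from Frank's theorem on
covering a digraph by branchings~\cite{Fra79}.

\subsection{Organization of the Paper}

Section~\ref{sec:overview} explains the method, and Section~\ref{sec:sketch}
carries it out for graphs with no short cycles. Part~\ref{part:full} contains the
complete proofs and can be read on its own.

\section{Overview of the Techniques}\label{sec:overview}

We think of the forests as color classes, and take $c=1$ in this section and the
next. Root the trees of $k$ forests that partition $E$, and direct every edge
towards its root. Every vertex now has at most $k$ outgoing arcs. We will give
these arcs distinct colors out of $k+1$, so every vertex has a color to spare. A
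monochromatic directed path ends when it reaches a vertex that does not use its
color. The task is to spend the spare colors so that all such paths end quickly.

\medskip\noindent{\bf The Scheme of~\cite{BCSZ25}:}
In a $(\Delta+1)$-edge coloring, too, every vertex has a color to spare. The
algorithm of~\cite{BCSZ25} never follows a long alternating path to its end. It
cuts the path at one of its first $L$ edges, chosen at random, and hands the cut
edge to a new path, preferably in colors that it has not used before. The analysis
is a dichotomy. As long as new colors are available, the process makes progress.
When it is forced back to old colors, a counting argument shows that many of the
paths at hand are already short. The threshold $L$ is chosen large enough for this
count to work.

\medskip\noindent{\bf Our Approach:}
We truncate all the paths of one color at once, and then move to a new color. The
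paths of the current color are cut at a set $Z$ of \emph{roots}. A root skips this
color, and its arcs are handed to the later colors.

Suppose that $m$ colors remain. The \emph{slack} of a vertex is $m$ minus the
number of its uncolored outgoing arcs. Serving as a root costs one unit of slack.
We take $L=k+2$ and keep any two roots of the same color at distance at least $L$.
Each color then takes at most one unit from a directed path on $L$ vertices, and
this gives our main invariant.

\begin{framed}
\noindent When $m$ colors remain, every uncolored directed path on $L$ vertices
has total slack greater than $m$.
\end{framed}

\noindent{\bf Choosing Where to Cut:}
Random cuts do not suffice here. They leave some paths whose length grows with
$n$, and the usual local lemma argument needs bounded degrees. We instead choose
$Z$ as a quasi-kernel of a power of the digraph. The roots are then far from one
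another, while every vertex is within distance $3L$ of a root. We do not keep the
original forests, but grow each color class towards $Z$ from scratch.

\medskip\noindent{\bf The Dichotomy:}
Ideally every vertex would follow a shortest path to $Z$. This may be impossible,
because the arcs that stay uncolored must still fit into $m-1$ forests. The
obstacles are the \emph{tight} sets of Lov\'asz's argument. A tight set has total
slack less than $m$, so the invariant implies that it contains no path on $L$
vertices. Thus either a vertex is free to step towards $Z$, or it lies in a set in
which \emph{every} path is short. A path in the resulting forest makes $O(L)$ free
steps, separated by detours of length less than $L$.

\section{Proof (Sketch) of Theorem~\ref{thm:main}}\label{sec:sketch}

The following assumption removes the obstacles, and lets us show the truncation
step by itself. Recall that $L=k+2$.

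\begin{assumption}\label{ass:girth}
Every cycle of $G$ has at least $L$ edges.
\end{assumption}

\subsection{One Round}

At the start $m=k+1$ and every vertex has slack at least $1$, so the invariant
holds. Suppose that it holds for some $m\ge1$, and that no slack is negative.

First, every vertex can reach a vertex of positive slack in at most $L-1$ steps.
Indeed, a vertex of slack $0$ has an outgoing arc, so we can keep walking until we
meet positive slack. By Assumption~\ref{ass:girth} the first $L$ vertices of the
walk are distinct, and by the invariant they cannot all have slack $0$.

Next, among the vertices of positive slack, write $u\Rightarrow v$ if $u\neq v$
and $u$ can reach $v$ in at most $L-1$ steps. By~\cite{CL74}, every digraph has an
independent set that can be reached from each vertex along at most two arcs. Let
$Z$ be such a set for the relation $\Rightarrow$. Then every vertex is within
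distance $3(L-1)$ of $Z$.

Finally, every vertex outside $Z$ gives the current color to the first arc of a
shortest path to $Z$. These arcs form a forest of diameter at most $6(L-1)$. We
decrease $m$ by one. The slack drops by one on $Z$ and is unchanged elsewhere, so
a path on $L$ vertices loses at most one unit and the invariant persists. When $m$
reaches $0$, no uncolored arc is left.

\subsection{Removing Assumption~\ref{ass:girth}: Two Hurdles}

\noindent{\bf Hurdle 1:} Shortest paths can neglect a dense set. For example, if
$m$ uncolored parallel edges remain, then every remaining color must take one of
them, whether or not it lies on a shortest path to $Z$. We therefore also maintain
the condition of Nash-Williams for the uncolored graph, and follow Lov\'asz's rule
whenever a set is about to violate it. We must check that choosing all the roots
in advance does not already violate the condition (Claim~\ref{cl:start}).

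\medskip\noindent{\bf Hurdle 2:} One forced arc can force another, and this could
continue for a long time. However, overlapping tight sets have a tight union. A
whole run of forced arcs therefore lies in a single tight set, where the invariant
bounds its length (Claim~\ref{cl:depth}).

\part{Full Version}\label{part:full}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:components} states
our two subroutines. Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main}
and Corollary~\ref{cor:simple} from them. The subroutines are analyzed in
Sections~\ref{sec:roots} and~\ref{sec:grow}, and Section~\ref{sec:local} proves
Theorem~\ref{thm:local}.

\section{Notation}\label{sec:notation}

Let $D$ be a digraph on $V$, with no loops but possibly with parallel arcs. We
write $\out_D(v)$ for the out-degree of $v$. For $X\subseteq V$, let $e_D(X)$ be
the number of arcs with both ends in $X$, and let $\delta_D(X)$ be the number of
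arcs with tail in $X$ and head outside $X$. The function $\delta_D$ is submodular:
\[
\delta_D(X\cap Y)+\delta_D(X\cup Y)\le\delta_D(X)+\delta_D(Y).
\]
Paths in $D$ are directed and have distinct vertices. We write $\dist(u,v)$ for
the least number of arcs on a path from $u$ to $v$, and
$\dist(u,Z)=\min_{z\in Z}\dist(u,z)$. A function on vertices is extended to sets
and paths by summing over their vertices.

A \emph{branching} is a set of arcs that contains no directed cycle and at most
one arc out of each vertex. Its \emph{roots} are the vertices with no outgoing arc
in it, and its \emph{depth} is the largest number of arcs on a directed path in
it. With directions ignored, a branching is a forest whose diameter is at most
twice the depth.

Given an integer $m\ge0$, the \emph{slack} of $v$ is $s(v):=m-\out_D(v)$. Since
$\out_D(X)=e_D(X)+\delta_D(X)$, we have
\begin{equation}\label{eq:identity}
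s(X)+\delta_D(X)=m|X|-e_D(X)\qquad\text{for all }X\subseteq V.
\end{equation}
Fix an integer $L\ge2$, to be chosen in Section~\ref{sec:algorithm}.

\begin{definition}\label{def:good}
The digraph $D$ is \emph{$m$-good} if the following hold.
\begin{enumerate}[label=\textnormal{(G\arabic*)},leftmargin=*]
\item $s(v)\ge0$ for every $v\in V$.
\item $s(X)+\delta_D(X)\ge m$ for every nonempty $X\subseteq V$.
\item $s(P)\ge m+1$ for every path $P$ of $D$ on $L$ vertices.
\end{enumerate}
\end{definition}

By~\eqref{eq:identity}, condition (G2) says that $e_D(X)\le m(|X|-1)$ for all
nonempty $X$. By (G1), a $0$-good digraph has no arcs.

\section{The Two Subroutines}\label{sec:components}

\subsection{Selecting the Roots}

The first subroutine decides where the paths of the next color are cut. We prove
the following lemma in Section~\ref{sec:roots}.

\begin{lemma}\label{lem:roots}
There is a polynomial time algorithm $\Select$ that, given an $m$-good digraph $D$
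with $m\ge1$, returns a set $Z\subseteq V$ with the following properties.
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=*]
\item $s(z)\ge1$ for every $z\in Z$.
\item $\dist(z,z')\ge L$ for all distinct $z,z'\in Z$.
\item $\dist(v,Z)\le3(L-1)$ for every $v\in V$.
\end{enumerate}
\end{lemma}

\subsection{Growing a Shallow Branching}

The second subroutine builds the color class. We prove the following lemma in
Section~\ref{sec:grow}.

\begin{lemma}\label{lem:grow}
There is a polynomial time algorithm $\Grow$ that, given an $m$-good digraph $D$
with $m\ge1$ and a set $Z$ satisfying \textnormal{(R1)--(R3)}, returns a branching
$F$ in $D$ of depth at most $3L^2$ such that $D-F$ is $(m-1)$-good.
\end{lemma}

\section{The Algorithm}\label{sec:algorithm}

We prove the following more general form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $q\ge c\ge1$ be integers. Let $G$ have arboricity at most $q$, and let $D$ be
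an orientation of $G$ in which every out-degree is at most $q-c$. Then the arcs of
$D$ can be partitioned, in polynomial time, into $q$ branchings of depth at most
$3(\lfloor q/c\rfloor+1)^2$.
\end{theorem}

Set $L:=\lfloor q/c\rfloor+1$, so that $L\ge2$ and $cL\ge q+1$. We may assume that
$q<|E|$, since otherwise each arc can have a branching to itself. We run
Algorithm~\ref{alg:main}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\For{$m=q,q-1,\dots,1$}{
  $Z\leftarrow\Select(D,m)$\;
  $F_m\leftarrow\Grow(D,m,Z)$\;
  $D\leftarrow D-F_m$\;
}
\Return{$F_1,\dots,F_q$}
\caption{\texttt{ShallowForests}$(D,q)$}\label{alg:main}
\end{algorithm}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The input digraph is $q$-good. Every vertex has slack at least $c$, which gives
(G1). It also gives (G3), because $cL\ge q+1$. Condition (G2) holds because a
union of $q$ forests has at most $q(|X|-1)$ edges inside any nonempty set $X$.

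By Lemmas~\ref{lem:roots} and~\ref{lem:grow} and induction, the current digraph is
$m$-good at the start of iteration $m$, and $F_m$ is a branching of depth at most
$3L^2$. After the last iteration the digraph is $0$-good, so it has no arcs. Hence
$F_1,\dots,F_q$ partition the arcs of the input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a partition of $E$ into $k$ forests, which takes polynomial
time~\cite{GW92}. Root every tree and direct its edges towards the root. All
out-degrees are then at most $k$. Apply Theorem~\ref{thm:general} with $q=k+c$,
and note that $\lfloor q/c\rfloor+1=\lfloor k/c\rfloor+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By Hakimi's theorem~\cite{Hak65}, a graph in which every set $X$ spans at most
$k|X|$ edges has an orientation with all out-degrees at most $k$. Moreover, $G$
has arboricity at most $k+1$, as observed in~\cite{PQ82}. Indeed, if
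$1\le|X|\le k+1$, then $X$ spans at most $\binom{|X|}{2}\le(k+1)(|X|-1)$ edges
because $G$ is simple. If $|X|>k+1$, then it spans at most $k|X|\le(k+1)(|X|-1)$
edges. Apply Theorem~\ref{thm:general} with $q=k+1$ and $c=1$.
\end{proof}

\section{Selecting the Roots}\label{sec:roots}

This section proves Lemma~\ref{lem:roots}. Let $W:=\{v\in V: s(v)\ge1\}$. For
$u,v\in W$, write $u\Rightarrow v$ if $u\ne v$ and $\dist(u,v)\le L-1$.
Algorithm~\ref{alg:roots} is the construction of~\cite{CL74} for this relation,
written as two passes over an arbitrary linear order of $W$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
$K\leftarrow\emptyset$ and $Z\leftarrow\emptyset$\;
\For{$u\in W$ in increasing order}{
  \lIf{no $v\in K$ satisfies $u\Rightarrow v$}{add $u$ to $K$}
}
\For{$u\in K$ in decreasing order}{
  \lIf{no $v\in Z$ satisfies $u\Rightarrow v$}{add $u$ to $Z$}
}
\Return{$Z$}
\caption{$\Select(D,m)$}\label{alg:roots}
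\end{algorithm}

\begin{claim}\label{cl:near}
Every $v\in V$ satisfies $\dist(v,W)\le L-1$.
\end{claim}

\begin{proof}
Let $X$ be the set of vertices reachable from $v$. Then $\delta_D(X)=0$, so (G2)
gives $s(X)\ge m\ge1$. Hence $X$ meets $W$. Take a shortest path from $v$ to $W$.
By (G1), all its vertices except the last have slack $0$. If it had at least $L$
arcs, its first $L$ vertices would violate (G3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
Property (R1) holds because $Z\subseteq W$.

For (R2), let $z,z'\in Z$ with $z$ earlier than $z'$ in the order. In the first
pass, $z$ was already in $K$ when $z'$ was added, so $z'\Rightarrow z$ fails. In
the second pass, $z'$ was already in $Z$ when $z$ was added, so $z\Rightarrow z'$
fails. Thus both distances are at least $L$.

For (R3), every vertex is within distance $L-1$ of $W$ by Claim~\ref{cl:near}.
Every vertex of $W$ is within distance $L-1$ of $K$ by the first pass, and every
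vertex of $K$ is within distance $L-1$ of $Z$ by the second.
\end{proof}

\section{Growing a Shallow Branching}\label{sec:grow}

This section proves Lemma~\ref{lem:grow}. All distances are measured in the input
digraph $D$.

\subsection{Preliminaries}

Let $s'(v):=s(v)-1$ for $v\in Z$, and $s'(v):=s(v)$ otherwise. This is the slack
that $v$ will have in the next iteration. By (G1) and (R1) it is nonnegative. For
a set $F$ of arcs and a set $X\subseteq V$, define
\[
g_F(X):=s'(X)+\delta_{D-F}(X).
\]
The function $g_F$ is submodular. We will grow $F$ one arc at a time while
maintaining the invariant
\begin{equation}\label{eq:invariant}
g_F(X)\ge m-1\qquad\text{for every nonempty }X\subseteq V.
\end{equation}
A nonempty set $X$ is \emph{tight} if $g_F(X)=m-1$. Adding an arc $(x,y)$ to $F$
lowers $g_F$ by one on the sets that contain $x$ but not $y$, and changes no other
value. This has two consequences.
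\begin{itemize}
\item The arc can be added without violating~\eqref{eq:invariant} if no tight set
contains $x$ but not $y$.
\item As long as~\eqref{eq:invariant} is maintained, a tight set stays tight.
\end{itemize}

The next claim is the second half of the dichotomy: where slack is scarce, all
paths are short.

\begin{claim}\label{cl:short}
Every path $P$ of $D$ on $L$ vertices has $s'(P)\ge m$. Consequently, if
$g_F(X)\le m-1$ for some $F$, then $D[X]$ contains no path on $L$ vertices.
\end{claim}

\begin{proof}
By (R2), the path $P$ contains at most one vertex of $Z$. So (G3) gives
$s'(P)\ge s(P)-1\ge m$. If $P$ lies in $X$, then $g_F(X)\ge s'(X)\ge s'(P)\ge m$.
\end{proof}

\begin{claim}\label{cl:start}
Invariant~\eqref{eq:invariant} holds for $F=\emptyset$.
\end{claim}

\begin{proof}
Suppose that $g_\emptyset(X)\le m-2$ for a nonempty set $X$. Let $Y$ be a strongly
connected component of $D[X]$ with no arc to $X\setminus Y$. Every arc that leaves
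$Y$ also leaves $X$, and $s'(Y)\le s'(X)$. Hence $g_\emptyset(Y)\le m-2$.

By Claim~\ref{cl:short}, $D[Y]$ contains no path on $L$ vertices. As $D[Y]$ is
strongly connected, any two of its vertices are at distance less than $L$. So
$|Y\cap Z|\le1$ by (R2). Now (G2) gives
\[
g_\emptyset(Y)=s(Y)+\delta_D(Y)-|Y\cap Z|\ge m-1,
\]
a contradiction.
\end{proof}

\begin{claim}\label{cl:uncross}
Suppose that~\eqref{eq:invariant} holds. If $X$ and $Y$ are tight and
$X\cap Y\ne\emptyset$, then $X\cap Y$ and $X\cup Y$ are tight.
\end{claim}

\begin{proof}
By submodularity, $g_F(X\cap Y)+g_F(X\cup Y)\le2(m-1)$.
By~\eqref{eq:invariant}, each of the two terms is at least $m-1$.
\end{proof}

In particular, if a vertex $u$ lies in some tight set, then there is a tight set
$X_u\ni u$ that is contained in every tight set containing $u$. The set $X_u$
always refers to the current $F$.

\subsection{Description of the Subroutine}

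Algorithm~\ref{alg:grow} maintains the set $S$ consisting of $Z$ and the tails of
the arcs in $F$. Every new arc goes from a vertex outside $S$ to a vertex in $S$.
Thus $F$ is always a branching, and following it from any vertex of $S$ leads to
$Z$. We call the iteration of the outer loop with index $r$ \emph{phase $r$}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
$F\leftarrow\emptyset$ and $S\leftarrow Z$\;
\For{$r=1,\dots,3(L-1)$}{
  \For{each vertex $u$ with $\dist(u,Z)=r$, in any order}{
    \While{$u\notin S$}{
      \eIf{$u$ lies in no tight set}{
        Let $a$ be an arc from $u$ to a vertex $v$ with $\dist(v,Z)=r-1$
        \tcp*{free arc}
      }{
        Choose $w\in X_u\setminus S$ with $|X_w|$ minimum, and let $Y:=X_w$\;
        Let $a$ be an arc from $Y\setminus S$ to $Y\cap S$ \tcp*{forced arc}
      }
      Add $a$ to $F$, and add its tail to $S$\;
    }
  }
}
\Return{$F$}
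\caption{$\Grow(D,m,Z)$}\label{alg:grow}
\end{algorithm}

\subsection{Analysis}

\begin{claim}\label{cl:step}
In every step the arc $a$ exists, its head lies in $S$, and adding it
preserves~\eqref{eq:invariant}. At the end of phase $r$, the set $S$ contains
every vertex $v$ with $\dist(v,Z)\le r$.
\end{claim}

\begin{proof}
We use induction on the steps, starting from Claim~\ref{cl:start}. Every step
enlarges $S$, so each while loop terminates with $u\in S$. This gives the second
statement.

\medskip\noindent\emph{Free arcs.} The first arc of a shortest path from $u$ to
$Z$ is a valid choice for $a$. The head of any valid choice lies in $S$, since it
is in $Z$ or was handled by the end of phase $r-1$. No tight set contains the tail
$u$, so~\eqref{eq:invariant} is preserved.

\medskip\noindent\emph{Forced arcs.} The set $X_u\setminus S$ contains $u$, and
each of its vertices lies in the tight set $X_u$. So $w$ and $Y$ are well defined,
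and $Y\subseteq X_u$. The set $Y':=Y\setminus S$ contains $w$. It contains no
vertex of $Z$ and no tail of an arc of $F$. Therefore (G2) gives
\[
g_F(Y')=s(Y')+\delta_D(Y')\ge m>g_F(Y).
\]
Since $s'(Y')\le s'(Y)$, it follows that $\delta_{D-F}(Y')>\delta_{D-F}(Y)$. Hence
some arc of $D-F$ leaves $Y'$ without leaving $Y$. Such an arc goes from
$Y\setminus S$ to $Y\cap S$, so $a$ exists.

Write $a=(x,y)$, and suppose that a tight set $X$ contains $x$ but not $y$. Both
$X$ and $Y$ are tight sets containing $x$, so
$X_x\subseteq X\cap Y\subseteq Y\setminus\{y\}$. Then $x\in X_u\setminus S$ and
$|X_x|<|Y|=|X_w|$, contrary to the choice of $w$. So there is no such $X$,
and~\eqref{eq:invariant} is preserved.
\end{proof}

By (R3) and Claim~\ref{cl:step}, the algorithm ends with $S=V$. From now on $F$
denotes the final branching. Its set of roots is exactly $Z$.

\begin{claim}\label{cl:depth}
The depth of $F$ is at most $3L^2$.
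\end{claim}

\begin{proof}
Let $P$ be a directed path in $F$. We first count its free arcs. Suppose that
$(u,v)$ is a free arc of $P$ that was added in phase $r$. Then $v$ was in $S$
before phase $r$ began, and so the whole path of $F$ from $v$ to $Z$ was present
before phase $r$. The phases of the free arcs therefore decrease strictly along
$P$. Hence $P$ has at most $3(L-1)$ free arcs.

Now consider a nonempty subpath $Q$ of $P$ that consists of forced arcs. Each arc
of $Q$ has both ends in a set that was tight when the arc was added, and that set
is still tight at the end. The sets belonging to consecutive arcs of $Q$ share a
vertex. By Claim~\ref{cl:uncross}, the union of all these sets is tight. This
union contains $Q$, so $Q$ has at most $L-2$ arcs by Claim~\ref{cl:short}.

The free arcs split $P$ into at most $3L-2$ runs of forced arcs. So $P$ has at
most
\[
3(L-1)+(3L-2)(L-2)=3L^2-5L+1\le3L^2
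\]
arcs.
\end{proof}

\begin{claim}\label{cl:good}
The digraph $D-F$ is $(m-1)$-good.
\end{claim}

\begin{proof}
Removing $F$ lowers the out-degree of every vertex outside $Z$ by one, and does
not change it on $Z$. So the slack of $v$ in $D-F$ with respect to $m-1$ is
$(m-1)-\out_{D-F}(v)=s'(v)$. This is nonnegative, which gives (G1). Condition (G2)
for $D-F$ is exactly~\eqref{eq:invariant}. Every path of $D-F$ is a path of $D$,
so (G3) follows from Claim~\ref{cl:short}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:grow}}

By Claims~\ref{cl:depth} and~\ref{cl:good}, only the running time remains. There
are at most $n$ steps. Give every arc of $D-F$ capacity $1$, and join every vertex
$v$ to a new sink by an arc of capacity $s'(v)$. Then $g_F(X)$ is the capacity of
the cut with source side $X$. So $u$ lies in a tight set if and only if the
maximum flow from $u$ to the sink has value $m-1$. In that case $X_u$ is the set
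of vertices reachable from $u$ in the residual network of a maximum flow. Each
step thus takes $O(n)$ maximum flow computations. \qed

\section{The Distributed Algorithms}\label{sec:local}

In the LOCAL model, the vertices of $G$ have distinct identifiers and exchange
messages of unbounded size with their neighbors in synchronous rounds. We use two
standard results.
\begin{itemize}
\item {\bf Low-diameter clustering~\cite{MPX13}.} Given $0<\beta\le1/2$, a graph
on at most $n$ vertices can be partitioned in $O(\beta^{-1}\log n)$ rounds into
clusters that, with high probability, have diameter $O(\beta^{-1}\log n)$. Each
edge joins two different clusters with probability at most $\beta$.
\item {\bf Network decomposition~\cite{LS93}.} Given $t\ge1$, in $O(t\log^2n)$
rounds one can, with high probability, partition $V$ into clusters and group the
clusters into $O(\log n)$ classes as follows. Any two vertices of a cluster are at
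distance $O(t\log n)$ in $G$, and distinct clusters of the same class are at
distance more than $t$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:local}(a)}

We remove the vertices of $G$ in iterations. Let $H$ be the subgraph induced by
the vertices that remain. We write $e(X)$ for the number of edges of $H$ inside
$X$, and $e(X,Y)$ for the number between disjoint sets $X$ and $Y$.

In each iteration we cluster $H$ with $\beta=1/(4k)$. Each cluster $C$ gathers its
incident edges and sets $A\leftarrow C$. While some $X\subseteq A$ satisfies
\[
e(X)+e(X,V(H)\setminus A)>(k+1)|X|,
\]
it deletes $X$ from $A$. We call the final set $A$ a \emph{piece}. All pieces are
then removed from $H$.

\medskip\noindent{\bf Number of Rounds:}
Let $R=C\setminus A$. Add up the displayed inequalities over the deleted sets. No
edge is counted twice, so $e(R)+e(R,V(H)\setminus C)\ge(k+1)|R|$. Since
$e(R)\le k|R|$, we get $|R|\le e(C,V(H)\setminus C)$. The number of vertices that
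survive the iteration is therefore at most twice the number of edges between
clusters. In expectation this is at most $2\beta k|V(H)|=|V(H)|/2$. With high
probability no vertex remains after $O(\log n)$ iterations, and each iteration
takes $O(k\log n)$ rounds.

\medskip\noindent{\bf The Forests:}
For a piece $A$, let $H_A$ be obtained from the graph $H$ of its iteration by
identifying all vertices outside $A$ to one vertex $\rho$ and deleting loops. A
nonempty set $X\subseteq A$ spans at most $k(|X|-1)$ edges of $H_A$. By the
stopping rule, $X\cup\{\rho\}$ spans at most $(k+1)|X|$. By the theorem of
Nash-Williams, the cluster can color $H_A$ with $k+1$ colors so that every color
class is a forest. It roots each tree, at $\rho$ if the tree contains $\rho$, and
directs all edges towards the roots.

Order the pieces by iteration, breaking ties by the identifier of the cluster.
Each edge of $G$ takes its color and direction from the earliest piece that
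contains one of its ends. The tail of the edge lies in that piece, so every vertex
has at most one outgoing arc of each color.

Suppose that there is a monochromatic cycle, and let $A$ be the earliest piece
that meets it. All edges of the cycle that are incident to $A$ were colored by
$A$. In $H_A$ they form a nonempty monochromatic subgraph with all degrees even,
which is impossible in a forest. So the $k+1$ color classes are forests. \qed

\subsection{Proof of Theorem~\ref{thm:local}(b)}

Part~(a) gives an orientation with all out-degrees at most $k+1$. We run
Algorithm~\ref{alg:main} on it with $q=k+2$ and $c=1$, so that $L=k+3$. The
resulting forests have diameter at most $6(k+3)^2$.

One iteration of Algorithm~\ref{alg:main} consists of $O(L)$ passes over the
vertices: two in $\Select$, and one for each phase of $\Grow$. It also needs the
distances to $Z$, which a breadth-first search finds in $O(L)$ rounds.

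We claim that in each pass, handling a vertex $u$ reads and changes only data
within distance $L$ of $u$ in $G$. This is clear for $\Select$. For $\Grow$,
suppose that $u$ lies in a tight set, and let $X$ be the set of vertices reachable
from $u$ in $D[X_u]$. Every arc that leaves $X$ also leaves $X_u$, so
$g_F(X)\le g_F(X_u)$. Thus $X$ is tight, and so $X=X_u$. By Claim~\ref{cl:short},
every vertex of $X_u$ is within distance $L-2$ of $u$. Hence $u$ can decide whether
it lies in a tight set, and find $X_u$, by examining the subsets of this ball. The
sets $X_w$ and the arc $a$ lie inside $X_u$, and a free arc is incident to $u$.
This proves the claim.

We simulate the passes by the method of~\cite{GKM17}. Compute a network
decomposition with $t=4L$, and order the vertices by class and then by identifier.
Operations in distinct clusters of the same class touch disjoint data, so these
clusters can be handled in parallel. A pass in this order, or in its reverse,
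therefore takes $O(L\log^2n)$ rounds. There are $O(qL)$ passes, for a total of
$O(qL^2\log^2n)=O(k^3\log^2n)$ rounds. \qed

\end{document}
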